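\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Res}{Res}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bW}{\mathbf{W}}

\begin{document}
\title{\Large The Capacity of Double Blind $T$-Private Information Retrieval\\ to Second Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $M$-way blind $X$-secure $T$-private information retrieval (MB-XS-TPIR), $M$ users retrieve one of $K_1\cdots K_M$ messages from $N$ servers. User $m$ holds one index of the message and hides it from the other users and from any $T_m$ servers. Let $L=N-X-\sum_m T_m$. Lu, Jia and Jafar achieved the rate $L/N$ and proved it asymptotically optimal for $M=2$, $X=0$ under a bounded-latency constraint. They conjectured that it is asymptotically optimal in general, and suggested that it may be optimal for finitely many messages. We prove the first statement, with no latency constraint, and disprove the second for all $M\ge2$ and $L\geq 1$. For two users, any $X$ and any $L\ge1$, we determine the leading correction. The capacity is
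\[
\frac LN+\frac1{NL}\min\Big(\frac{T_1}{K_1},\frac{T_2}{K_2}\Big)+O\Big(\frac1{K_1K_2}+e^{-c\min(K_1,K_2)}\Big)
\]
for a constant $c>0$. The scheme places message symbols in the interference dimensions of cross-subspace alignment and retrieves the interference at a reduced cost. It also satisfies symmetric privacy. The converse holds for arbitrary nonlinear schemes.
\end{abstract}

\section{Introduction}
Private information retrieval (PIR) \cite{Chor} lets a user obtain one of $K$ messages from $N$ servers without revealing which one. For long messages, the figure of merit is the capacity, the largest number of desired bits per downloaded bit. It is known for replicated storage \cite{SJ}, also when any $T$ servers may collude \cite{SJT}. When the storage must be secure against $X$ servers, cross-subspace alignment (CSA) achieves the rate $1-(X+T)/N$, and this is the limit of the capacity as $K\to\infty$ \cite{JSJ}. In these single-user problems the limit is approached exponentially fast in $K$ when $N>X+T$. With replicated storage and symmetric privacy, which hides the undesired messages from the user, the capacity equals its limit for every $K\ge2$ \cite{SJS}.

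Lu, Jia and Jafar \cite{LJJ} introduced MB-XS-TPIR, in which the index is split among $M$ users. Their CSA scheme has rate $L/N$, where
\begin{equation}
L=N-X-T_1-\cdots-T_M.
\end{equation}
Their main theorem concerns double blind $T$-PIR (DB-TPIR), the case $M=2$, $X=0$. It states that $L^+/N$ is the asymptotic capacity under \emph{bounded latency}, that is, when the number of messages grows while the message length stays fixed. Without that constraint their upper bound is the single-user bound of \cite{JSJ}, which does not tend to $L/N$. They conjectured that their scheme is asymptotically optimal for all $M$ and $X$. By analogy with symmetric PIR, they also suggested that it may be optimal for finitely many messages. Zhu, Yan and Tang \cite{ZYT} extended the rate to coded storage and to Byzantine and unresponsive servers. In the present setting their rate is again $L/N$. We know of no larger rate for $M\ge2$ and $L\ge1$.

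This work settles both questions. The asymptotic capacity is $L^+/N$ for all parameters, with no latency constraint. For finitely many messages and $L\ge1$, the capacity is always larger than $L/N$, even under symmetric privacy, and the excess decays only polynomially. Our main result is the leading term of the excess for two users, including its constant. For the two double blind examples in \cite{LJJ}, with $K_1=K_2=2$, the new scheme raises the rate from $1/3$ to $1/2$ and from $2/5$ to $7/15$.

The scheme rests on the following observation. In a round of CSA, $L$ of the $N$ dimensions carry desired symbols and the others carry interference. A single user can add a desired symbol to an interference dimension, but the interference must then be retrieved as well. This is cheaper than retrieving data, because the interference is built from shares that the servers already hold and only one user has to share anything new. A round used for this purpose yields $L+1$ symbols instead of $L$. The converse shows that, to leading order, no scheme gains more. It bounds from both sides the entropy of the answers to a depth-two tree of queries.

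Several tools come from earlier work. The ordinary rounds and the masking of interference follow \cite{JSJ,LJJ}, and the random shift that hides an index is standard in private simultaneous messages \cite{FKN}. Lemma~\ref{lem:rec} is the recursion of Sun and Jafar \cite{SJT}, with secure storage treated as in \cite{JSJ}. The idea of assigning a separate set of colluding servers to each input appears in work on multiplicative \cite{BIW} and homomorphic \cite{FIKW} secret sharing. In particular, \cite{FIKW} proves the rate bound $1-dT/N$ for linear homomorphic secret sharing of degree-$d$ polynomials, and shows that nonlinear reconstruction with a small error probability can exceed it. Our scheme has zero error.

Section~\ref{sec:form} states the problem and Section~\ref{sec:res} the results. Section~\ref{sec:two} treats two users and Section~\ref{sec:many} any number of users. Section~\ref{sec:con} lists what remains open.

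\emph{Notation:} We write $[a:b]=\{a,\ldots,b\}$, $A_{\cT}=(A_n)_{n\in\cT}$ and $x^+=\max(x,0)$. The indicator of an event is $\one[\cdot]$. Entropies are in $q$-ary units. If a rational function $Y(\alpha)$ has at most a simple pole at $\beta$, then $\Res_\beta Y$ is the coefficient of $1/(\alpha-\beta)$ in its partial fraction expansion.

\section{Problem Statement: MB-XS-TPIR}\label{sec:form}
We use the model of \cite{LJJ}, with $M\ge2$, $K_m\ge2$, $1\le T_m<N$ and $0\le X<N$. The database $\bW$ consists of independent messages $\bW(k_1,\ldots,k_M)$, $k_m\in[1:K_m]$, each uniform on $\mathbb F_q^\ell$. Server $n$ stores $\mathbf S_n$, and the servers share randomness $\widetilde{\mathcal Z}$. User $m$ holds a uniform index $\theta_m$ and private randomness $\mathcal Z_m$. All alphabets are finite. The pair $(\bW,\mathbf S_{[1:N]})$, the variable $\widetilde{\mathcal Z}$, and all the $\theta_m$ and $\mathcal Z_m$ are mutually independent. Write $\theta=(\theta_1,\ldots,\theta_M)$.

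From $(\theta_m,\mathcal Z_m)$, user $m$ computes a \emph{query tuple} $Q^{(m,\theta_m)}_{[1:N]}$ and sends its $n$th entry to server $n$. The answer $A_n$ is a function of these $M$ queries, $\mathbf S_n$ and $\widetilde{\mathcal Z}$, and it goes to every user. The requirements, for each $m$, are as follows.
\begin{enumerate}
\item \emph{$X$-Security.} $I(\bW;\mathbf S_{\cX})=0$ whenever $|\cX|\le X$.
\item \emph{$T_m$-Privacy.} The law of $Q^{(m,k)}_{\cT}$ does not depend on $k$ whenever $|\cT|\le T_m$.
\item \emph{Inter-user Privacy.} $I\big((\theta_i)_{i\ne m};A_{[1:N]}\mid\theta_m,\mathcal Z_m,\bW(\theta)\big)=0$.
\item \emph{Correctness.} $H\big(\bW(\theta)\mid A_{[1:N]},\theta_m,\mathcal Z_m\big)=0$.
\end{enumerate}
A scheme has \emph{symmetric privacy} if it satisfies the stronger condition
\begin{equation}\label{eq:sym}
I\big(\bW,(\theta_i)_{i\ne m};A_{[1:N]}\mid\theta_m,\mathcal Z_m,\bW(\theta)\big)=0,\qquad m\in[1:M].
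\end{equation}

The rate is $\ell/D$, where $D$ is the total number of symbols in the $N$ answers. Uploads are not counted. Our scheme has answers of fixed length. Our converses use only that $D$ is at least the sum of the entropies of the answers given their queries, so they also cover expected download. The capacity $C$ is the supremum of the rate over all schemes and all $q,\ell$.

\section{Results}\label{sec:res}
The converses below do not use inter-user privacy, and the scheme satisfies \eqref{eq:sym}. Hence every statement in this section holds both for $C$ and for the capacity under symmetric privacy. For $L\ge1$, define
\begin{equation}\label{eq:tau}
\tau=\frac1L\min\Big(\frac{T_1}{K_1-1},\frac{T_2}{K_2-1}\Big),\qquad \lambda_m=\frac{T_m}{T_m+1}.
\end{equation}

\begin{theorem}\label{thm:two}
Let $M=2$ and $L=N-X-T_1-T_2\ge1$. For all $K_1,K_2\ge2$,
\begin{equation}\label{eq:lower}
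NC\ge L+\frac{\tau}{1+\tau}.
\end{equation}
If $K_1\ge2T_1$ and $K_2\ge2T_2$, then
\begin{equation}\label{eq:upper}
NC\le L+\tau+\frac{12T_1T_2}{K_1K_2}+4\lambda_1^{\lfloor K_1/2\rfloor}+4\lambda_2^{\lfloor K_2/2\rfloor}.
\end{equation}
Consequently, with $c>0$ and the implied constant depending only on $T_1,T_2$,
\begin{equation}\label{eq:main}
C=1-\frac{X+T_1+T_2}{N}+\frac1{NL}\min\Big(\frac{T_1}{K_1},\frac{T_2}{K_2}\Big)+O\Big(\frac1{K_1K_2}+e^{-c\min(K_1,K_2)}\Big).
\end{equation}
\end{theorem}
The expansion follows from the two bounds because $\tau^2$ and $\tau-\frac1L\min_m(T_m/K_m)$ are both $O(1/(K_1K_2))$. The error is of smaller order than the correction term whenever $K_1,K_2\to\infty$ with $\log\max(K_1,K_2)=o(\min(K_1,K_2))$.

\begin{theorem}\label{thm:many}
For all parameters,
\begin{equation}\label{eq:simple}
NC\le L^++\sum_{m=1}^M\frac{T_m}{K_m}.
\end{equation}
If $L\ge1$, then for every labeling of the users,
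\begin{equation}\label{eq:many}
L+\frac\tau{1+\tau}\le NC\le\frac{L}{1-\big(\frac{T_1}{T_1+L}\big)^{K_1}}+\sum_{m=2}^M\frac{T_m}{K_m}.
\end{equation}
\end{theorem}

The next two corollaries follow at once from Theorem~\ref{thm:many}. The first answers the two questions of \cite{LJJ}.

\begin{corollary}
With no constraint on the message length,
\begin{equation}
\lim_{K_1,\ldots,K_M\to\infty}C=\Big(1-\frac{X+T_1+\cdots+T_M}{N}\Big)^+.
\end{equation}
If $L\ge1$ and $K_1\le\cdots\le K_M$, then $C-L/N\ge1/(NLK_2)>0$. For fixed $N,X,T_1,\ldots,T_M$, this excess is $\Theta(1/K_2)$ up to an additive term that is exponentially small in $K_1$.
\end{corollary}

In the smallest case with $L\ge1$, the two bounds are exponentially close.
\begin{corollary}
If $M=2$, $T_1=T_2=1$, $N=X+3$ and $K_1\le K_2$, then
\begin{equation}
1+\frac1{K_2}\le NC\le1+\frac1{K_2}+\frac1{2^{K_1}-1}.
\end{equation}
\end{corollary}

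\section{Second-Order Capacity for Two Users}\label{sec:two}
In this section we prove Theorem~\ref{thm:two}.

\subsection{Theorem \ref{thm:two}: Converse}\label{sec:conv}
We begin with conventions and a lemma that apply to any $M$. Fix a scheme and put $d=D/N$. Rename the servers by a uniformly random permutation, and fix a set $\cX$ of $X$ of the new names.

We will draw several query tuples for each user. Given the permutation, the tuples of different users are independent of each other and of $(\bW,\mathbf S_{[1:N]},\widetilde{\mathcal Z})$. Suppose that $x$ is a tuple of user $m$ and $|\cT|\le T_m$. To \emph{extend $x_\cT$ to a tuple for $k$} means to draw a new tuple from the law of $Q^{(m,k)}_{[1:N]}$ conditioned on agreeing with $x$ on $\cT$. By privacy this is well defined, and the new tuple has the law of $Q^{(m,k)}_{[1:N]}$. A \emph{star on $\cT$} is a family $x^1,\ldots,x^{K_m}$ in which $x^k$ is a tuple for $k$ and all are extensions of one $x_\cT$.

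The answer functions can be evaluated on any choice of one tuple per user, always with the same storage and the same $\widetilde{\mathcal Z}$. \emph{All entropies and mutual informations in the converses are conditioned on the permutation, $\mathbf S_\cX$, $\widetilde{\mathcal Z}$ and all drawn tuples.} We use the following facts.
\begin{itemize}
\item The messages remain independent and uniform, by $X$-security.
\item Each answer has entropy at most $d$. Indeed, the server is uniformly random and its queries have their true law.
\item For tuples with indices $k_1,\ldots,k_M$, the answers outside $\cX$ determine $\bW(k_1,\ldots,k_M)$. Indeed, the answers in $\cX$ are known, and we may run the decoder of user~1 with any value of $\mathcal Z_1$ that produces its tuple.
\item The entropy of a collection of answers and messages depends only on the joint law of the permutation and the queries involved. It is unchanged if the names outside $\cX$ are permuted throughout its definition.
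\end{itemize}

A \emph{position} for user $m$ is a choice of one tuple for each other user.

\begin{lemma}\label{lem:rec}
Let $\cN$ be a set of more than $T_m$ servers, disjoint from $\cX$, and let $\lambda=T_m/|\cN|$. Take a family of positions for user $m$, drawn using extensions only from sets disjoint from $\cN$. For $\cT\subseteq\cN$, let $\Lambda^k_\cT$ be the answers of $\cT$ to one tuple of user $m$ for $k$ at all these positions. Suppose that sets of messages $V_0,\ldots,V_t$ and indices $k_1,\ldots,k_t$ satisfy
\[
I\big(V_s;\Lambda_\cN^{k_s}\mid V_{[0:s-1]}\big)\ge B,\qquad s\in[1:t].
\]
Then for every $k$ and every $\cT\subset\cN$ of size $T_m$,
\begin{equation}
H(\Lambda^k_\cT\mid V_0)\ge \frac{\lambda}{1-\lambda}(1-\lambda^t)B.
\end{equation}
\end{lemma}
\begin{proof}
For $|\cT|=T_m$, the number $H_s=H(\Lambda^k_\cT\mid V_{[0:s]})$ does not depend on $k$, by privacy. It does not depend on $\cT$, by symmetry. Han's inequality \cite[Theorem 17.6.1]{CT} says that the average entropy of the $T_m$-element subfamilies of $|\cN|$ variables is at least $\lambda$ times their joint entropy. Hence
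\[
H_{s-1}\ge\lambda H\big(\Lambda_\cN^{k_s}\mid V_{[0:s-1]}\big)\ge\lambda(B+H_s).
\]
Iterate and use $H_t\ge0$.
\end{proof}

Now let $M=2$, and view $\bW$ as a matrix whose rows are indexed by user~1. Partition the servers outside $\cX$ into $\cT_1$, $\cT_2$ and $\{n_0,\ldots,n_{L-1}\}$, with $|\cT_m|=T_m$. Put $\epsilon=\ell-Ld$. We must bound $\epsilon/d$, and may assume that $\epsilon>0$.

Consider the answers $A_{[1:N]}$ to tuples for $i$ and $j$. Let $\cS$ be any $T_1+T_2$ servers outside $\cX$, and define
\begin{equation}
g_{ij}=I(\bW(i,j);A_\cS).
\end{equation}
By symmetry this does not depend on $\cS$. Only $L$ servers lie outside $\cS\cup\cX$, and all the answers together determine $\bW(i,j)$. Therefore
\begin{equation}\label{eq:det}
0\le H\big(A_{[1:N]}\mid A_\cS,\bW(i,j)\big)\le Ld-(\ell-g_{ij})=g_{ij}-\epsilon.
\end{equation}

\emph{Step 1: $T_2$ servers reveal little about a column.}
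Let $\mathbf b$ be the $K_1T_2$ answers of $\cT_2$ to a star of user~1 on $\cT_1$ and one tuple of user~2. Put $\iota_j=I(\bW(\cdot,j);\mathbf b)$. By privacy, the index of user~2's tuple does not matter.

Let $V_0$ be a set of columns that omits $t\ge\lfloor K_2/2\rfloor$ columns, and call the omitted ones $V_1,\ldots,V_t$. Apply Lemma~\ref{lem:rec} to user~2, with $\cN=\cT_2\cup\{n_0\}$ and the star as positions. For one tuple of user~2, the servers outside $\cN\cup\cX$ give only $T_1+K_1(L-1)$ distinct answers. Together with the answers of $\cN$, these determine the requested column. Since $\ell\ge Ld$, we may take $B=(K_1-T_1)d$. Thus
\[
I(V_0;\mathbf b)\le K_1T_2d-T_2(1-\lambda_2^t)(K_1-T_1)d\le T_2d\,(T_1+K_1\lambda_2^t).
\]
The columns are independent, so the left side is at least the sum of $\iota_j$ over the columns in $V_0$. Splitting the columns into two halves gives
\begin{equation}\label{eq:E}
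\sum_{j=1}^{K_2}\iota_j\le E,\qquad E=2T_2d\big(T_1+K_1\lambda_2^{\lfloor K_2/2\rfloor}\big).
\end{equation}
Relabel the columns so that $\iota_1$ is smallest. Then relabel the rows so that $g_{11}\ge g_{21}\ge\cdots\ge g_{K_11}$. Put
\[
J=K_2-1,\qquad\nu=\lceil K_1/2\rceil,\qquad\eta=g_{\nu1}-\epsilon.
\]
Note that $J\ge T_2$, $\nu\ge T_1$, and $\eta\ge0$ by \eqref{eq:det}.

\emph{Step 2: A tree of queries.}
Take the tuples $y^2,\ldots,y^{K_2}$ of a star of user~2 on $\cT_2$. Fix $n^*\in\cT_2$ and put
\[
\cU_t=(\cT_2\setminus\{n^*\})\cup\{n_t\},\qquad t\in[1:L-1].
\]
For each $j\ge2$ and each $t$, extend $y^j_{\cU_t}$ to a tuple $y^{j,t}$ for index~$1$. The tuples $y^j$ and $y^{j,t}$ form $JL$ positions for user~1. Let $\Lambda$ be the answers of $\cT_1$ to one tuple of user~1 at all these positions. From now on, $V_0$ consists of rows $1,\ldots,\nu$ and column~$1$. We bound $H(\Lambda\mid V_0)$ from both sides.

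\emph{Step 3: Lower bound.}
Apply Lemma~\ref{lem:rec} to user~1 with $\cN=\cT_1\cup\{n_0\}$. For $s\in[1:K_1-\nu]$, let $k_s=i=\nu+s$ and $V_s=(\bW(i,j))_{j\ge2}$. Let $x$ be the tuple for $i$.

Suppose that $\Lambda_\cN^i$ and $V_0$ are given. The answers of $\cT_2$ to $(x,y^j)$ are the same for all $j$, so revealing them costs at most $T_2d$. For each pair $(x,y^{j,t})$, we then know $\bW(i,1)$ and the answers of the $T_1+T_2$ servers $\cN\cup(\cT_2\setminus\{n^*\})$. By \eqref{eq:det}, revealing the answer of $n_t$ to this pair costs at most $g_{i1}-\epsilon\le\eta$. This is also its answer to $(x,y^j)$. After these $J(L-1)$ revelations, all answers to every $(x,y^j)$ are known, and they determine $V_s$.

We may therefore take $B=J\ell-T_2d-J(L-1)\eta$. With $\ell\ge Ld$, the lemma gives
\begin{equation}\label{eq:lo}
H(\Lambda\mid V_0)\ge T_1JLd\big(1-\lambda_1^{\lfloor K_1/2\rfloor}\big)-T_1T_2d-T_1J(L-1)\eta.
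\end{equation}

\emph{Step 4: Upper bound.}
Extend the queries that user~1 sends to $\cT_1$ in $\Lambda$ to a star $x^1,\ldots,x^{K_1}$. For a position $y$, let $a_y$ be the $T_1$ answers in $\Lambda$ at $y$. Let $\cU$ be $T_2$ servers outside $\cX\cup\cT_1$, and let $b_y^\cU$ be their answers to $(x^i,y)$, $i\le\nu$. Write $G_j=(\bW(i,j))_{i\le\nu}$, which is part of $V_0$. By symmetry,
\begin{equation}\label{eq:iota}
I(G_j;b_y^\cU)\le\iota_j.
\end{equation}

For $y=y^j$, the collection $b=b_y^{\cT_2}$ does not depend on $j$, and $H(b)\le\nu T_2d$. Let $c_j$ be the answers of $n_0,\ldots,n_{L-1}$ to $(x^i,y^j)$, $i\le\nu$. The triple $(a_y,b,c_j)$ determines $G_j$, so by \eqref{eq:iota}
\begin{align}
H(a_y,c_j\mid b,G_j)&=H(a_y,c_j\mid b)-H(G_j\mid b)\notag\\
&\le T_1d+\nu Ld-\nu\ell+\iota_j=T_1d-\nu\epsilon+\iota_j.\label{eq:center}
\end{align}

For $y=y^{j,t}$, the collection $b'=b_y^{\cU_t}$ is part of $(b,c_j)$. For each $i\le\nu$, the pair $(a_y,b')$ contains $T_1+T_2$ answers to $(x^i,y)$. The messages are independent, so
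\[
I(G_1;a_y,b')\ge\sum_{i\le\nu}g_{i1}\ge\nu(\epsilon+\eta).
\]
Using \eqref{eq:iota} again,
\begin{align}
H(a_y\mid b',G_1)&=H(a_y\mid b')-I(G_1;a_y,b')+I(G_1;b')\notag\\
&\le T_1d-\nu(\epsilon+\eta)+\iota_1.\label{eq:leaf}
\end{align}

Apply the chain rule, first to $b$, then to the pairs $(a_{y^j},c_j)$, and then to the $a_{y^{j,t}}$. By \eqref{eq:E} and the choice of column~1, we have $\sum_{j\ge2}\iota_j+J(L-1)\iota_1\le LE$. Hence \eqref{eq:center} and \eqref{eq:leaf} give
\begin{equation}\label{eq:hi}
H(\Lambda\mid V_0)\le\nu T_2d+JL(T_1d-\nu\epsilon)-\nu J(L-1)\eta+LE.
\end{equation}

\emph{Step 5: Comparison.}
Combine \eqref{eq:lo} and \eqref{eq:hi}. The terms in $\eta$ can be dropped because $\nu\ge T_1$. This leaves
\[
JL\nu\epsilon\le\nu T_2d+T_1T_2d+T_1JLd\,\lambda_1^{\lfloor K_1/2\rfloor}+LE.
\]
Divide by $JL\nu d$, and use $\nu\ge\max(T_1,K_1/2)$ and $J\ge\max(T_2,K_2/2)$. We obtain
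\begin{equation}
\frac\epsilon d\le\frac{T_2}{L(K_2-1)}+\frac{12T_1T_2}{K_1K_2}+\lambda_1^{\lfloor K_1/2\rfloor}+4\lambda_2^{\lfloor K_2/2\rfloor}.
\end{equation}
The same bound holds with the users exchanged. Since $N\ell/D=L+\epsilon/d$, this proves \eqref{eq:upper}.\hfill$\square$

\subsection{Theorem \ref{thm:two}: Achievability}\label{sec:ach}
We first assume that every user knows $(\theta_1,\theta_2)$ when decoding, and remove this assumption in Step~6. For $m\in\{1,2\}$, write $\bar m=3-m$.

\emph{Step 1: Rounds, ports and links.}
Let $p=1+\max(T_1,T_2)$, and take a prime $q\ge\max(N+pL,K_1,K_2)$. In $\mathbb F_q$, fix distinct points $\alpha_1,\ldots,\alpha_N$ and disjoint $L$-element sets $\cF_1,\ldots,\cF_p$ that avoid them. In each round $r$, server $n$ returns the value $Y_r(\alpha_n)$ of a rational function $Y_r$. All rounds are answered at once.

Choose positive integers $h,\gamma$ with $(p-1)\gamma=\tau h$. There are two kinds of rounds.
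\begin{itemize}
\item For each $a\in[1:p]$ there are $h$ \emph{data rounds} of type $a$, with pole set $\cF_a$.
\item For each ordered pair $(a_1,a_2)$ with $a_1\ne a_2$ there are $\gamma$ \emph{relay rounds} of type $(a_1,a_2)$, with pole set $\cF_{a_1}\cup\cF_{a_2}$.
\end{itemize}
A \emph{port} is a pair consisting of a round and a point of its pole set, called the pole of the port. In a relay round of type $(a_1,a_2)$, a port with pole in $\cF_{a_m}$ is an \emph{$m$-port}.

To each such $m$-port $o$ and each $k\in[2:K_m]$ we assign a data round $r(o,k)$ of type $a_{\bar m}$. We call $(o,k)$ an \emph{$m$-link} into that round, and we require:
\begin{equation}\label{eq:links}
\text{each data round has at most $T_m$ $m$-links, and their poles are distinct.}
\end{equation}
Such an assignment exists. Fix $m$ and a type $a$. Each of the $(p-1)L$ poles outside $\cF_a$ occurs in $\gamma(K_m-1)$ of the $m$-links that must go to type $a$. Their total number is $\tau hL(K_m-1)\le T_mh$. Since $(p-1)L\ge T_m$, it follows that $\gamma(K_m-1)\le h$. List these links with equal poles consecutively, and deal them cyclically to the $h$ rounds of type $a$.

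\emph{Step 2: Outputs.}
Call $Y=(Y_r)_r$ \emph{$e$-admissible} if each $Y_r$ has only simple poles, all in the pole set of $r$, and its polynomial part has degree
\[
\text{less than }T_1+T_2+e\text{ in data rounds},\qquad\text{less than }T_1+T_2+e-1\text{ in relay rounds}.
\]
The \emph{output} of $Y$ at the port $o=(r,\beta)$ is
\begin{equation}\label{eq:output}
\mu_o(Y)=\Res_\beta Y_r+
\begin{cases}
Y_{r(o,\theta_m)}(\beta),&\text{if $o$ is an $m$-port and }\theta_m\ne1,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
This is well defined because $\beta$ is not in the pole set of $r(o,\theta_m)$. Outputs are linear in $Y$. If $Y$ is $0$-admissible and $F$ is a polynomial of degree at most $e$, then $FY$ is $e$-admissible and
\begin{equation}\label{eq:mult}
\mu_o(FY)=F(\beta)\mu_o(Y).
\end{equation}

\emph{Step 3: Queries.}
If user $m$ knows a value $\omega$, it \emph{shares} $\omega$ at $\beta$ by sending to each server $n$ the value at $\alpha_n$ of
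\begin{equation}
\langle\omega\rangle_\beta=\frac\omega{\alpha-\beta}+Z(\alpha).
\end{equation}
Here $Z$ is a fresh uniform polynomial of degree less than $T_m$. This is Shamir's scheme \cite{Shamir}, up to scaling.

The queries of user $m$ will be the evaluations of a fixed list of functions, generated one after another. Each function will have the following property: its values at any $T_m$ servers are uniform, given $\theta_m$ and all earlier functions. Shares have this property, and it implies $T_m$-privacy of the whole list.

The first lemma lets one user select a value according to the other user's index.

\begin{lemma}\label{lem:inject}
Let $o$ be an $m$-port, and suppose that user $\bar m$ knows $\omega_1,\ldots,\omega_{K_m}$. Then user $\bar m$ alone can privately send the evaluations of a $0$-admissible $Y$ whose output is $\omega_{\theta_m}$ at $o$ and zero at every other port.
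\end{lemma}
\begin{proof}
In each data round $r$, choose a polynomial $Y_r$ of degree less than $T_1+T_2$, uniformly subject to
\[
Y_r(\beta')=(\omega_k-\omega_1)\one[o'=o]
\]
for every $m$-link $(o',k)$ into $r$, where $\beta'$ is the pole of $o'$. By \eqref{eq:links}, these are at most $T_m$ conditions at distinct points. So they can be met, and the values of $Y_r$ at any $T_{\bar m}$ servers are uniform.

In each relay round, take the sum of the shares $\langle\rho_{o'}\rangle_{\beta'}$ over its ports $o'$. Here $\rho_o=\omega_1$, and $\rho_{o'}=0$ at all other $m$-ports. At an $\bar m$-port, $\rho_{o'}$ is the negative of the second term in \eqref{eq:output}. User $\bar m$ can compute that term because it knows $\theta_{\bar m}$. The polynomial part of the sum has degree less than $T_{\bar m}\le T_1+T_2-1$. The outputs are as claimed by \eqref{eq:output}.
\end{proof}

\begin{lemma}\label{lem:unit}
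For every port $o$ and every index pair $(k_1,k_2)$, the users can send private queries from which each server $n$ computes $Y^{o,k_1,k_2}(\alpha_n)$. Here $Y^{o,k_1,k_2}$ is $0$-admissible, and its output is $\one[\theta_1=k_1,\theta_2=k_2]$ at $o$ and zero at every other port.
\end{lemma}
\begin{proof}
Put $\delta_m=\one[\theta_m=k_m]$. If $o$ is an $m$-port, apply Lemma~\ref{lem:inject} with $\omega_k=\delta_{\bar m}\one[k=k_m]$.

Now let $o=(r,f)$ belong to a data round. Each user $m$ shares $u_m=\langle\delta_m\rangle_f$. Start with
\[
Y_r=(\alpha-f)u_1u_2
\]
and zero in all other rounds. This vector is $0$-admissible and has output $\delta_1\delta_2$ at $o$. Its only unwanted outputs come from the links into $r$. An $m$-link $(o',k)$ with $o'=(s,\beta)$ contributes $\one[\theta_m=k]\,Y_r(\beta)$ at $o'$. We cancel each contribution separately.

User $m$ shares $v=\langle\omega\rangle_\beta$, where
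\[
\omega=-\one[\theta_m=k]\,(\beta-f)\,u_m(\beta),
\]
and the servers add $u_{\bar m}v$ to $Y_s$. The polynomial part of this product has degree at most $T_1+T_2-2$. Its poles $\beta$ and $f$ are distinct. By the rule for the types of links, $(s,f)$ is an $\bar m$-port. So the vector remains $0$-admissible.

The residue of $u_{\bar m}v$ at $\beta$ is $-\one[\theta_m=k]\,Y_r(\beta)$, which cancels the contribution at $o'$. Its residue at $f$ creates one new unwanted output, $\delta_{\bar m}v(f)$, at the $\bar m$-port $(s,f)$. User $m$ knows $v(f)$, and $\delta_{\bar m}$ depends only on $\theta_{\bar m}$. User $m$ therefore cancels this output by Lemma~\ref{lem:inject}, with $m$ and $\bar m$ exchanged and the values $\omega_i=-\one[i=k_{\bar m}]\,v(f)$. No other output changes.
\end{proof}

\emph{Step 4: Storage, answers and decoding.}
Declare as \emph{used} all ports of the data rounds and $L+1$ of the $2L$ ports of each relay round. A block of a message has one symbol $\bW_o(k_1,k_2)$ for each used port $o$. Let $F_{o,k_1,k_2}$ be a uniform polynomial of degree at most $X$ whose value at the pole of $o$ is this symbol. These polynomials are drawn independently, and server $n$ stores their values at $\alpha_n$. This storage is $X$-secure. The servers evaluate
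\begin{equation}\label{eq:answer}
Y=\sum_{o\text{ used}}\ \sum_{k_1,k_2}F_{o,k_1,k_2}\,Y^{o,k_1,k_2}.
\end{equation}
Put $e=X$, so that $T_1+T_2+e=N-L$. By \eqref{eq:mult}, $Y$ is $e$-admissible. Its output is $\bW_o(\theta)$ at every used port $o$ and zero at every unused port.

Consider a rational function with at most simple poles at $t$ known points, no other poles, and a polynomial part of degree less than $N-t$. It is a polynomial of degree less than $N$ over a known denominator, so its values at $\alpha_1,\ldots,\alpha_N$ determine it. With $t=L$, this recovers $Y_r$ in every data round.

In a relay round, \eqref{eq:output} now gives the residues at the $L-1$ unused ports, because their outputs are zero. Subtract these pole terms. What remains is the case $t=L+1$. Hence $Y$ and all its outputs can be decoded.

\emph{Step 5: Masking.}
From their common randomness, the servers draw independent uniform polynomials $P_r$. The degree is less than $N-L$ in data rounds and less than $N-L-1$ in relay rounds. They add $P_r$ to $Y_r$. For every $m$-link $(o,k)$ with $o=(s,\beta)$, user $m$ shares $\one[\theta_m=k]$ at $\beta$, and the servers subtract
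\[
P_{r(o,k)}(\beta)\,\big\langle\one[\theta_m=k]\big\rangle_\beta
\]
from $Y_s$. Admissibility and all outputs are unchanged.

The polynomial parts of all rounds are now jointly uniform and independent of the messages, the indices and the users' randomness. To see this, consider the data rounds first, and then the relay rounds given the masks of the data rounds. By \eqref{eq:output}, $Y$ is a function of these polynomial parts, $\bW(\theta)$ and $(\theta_1,\theta_2)$.

\emph{Step 6: Hiding the indices.}
Identify $[1:K_m]$ with the integers modulo $K_m$. For every shift $c$, user $m\in\{1,2\}$ sends an independent copy of its queries, prepared for the index $\theta_m+c$. Each copy also contains fresh Shamir shares, of degree at most $T_m$, of the value $\theta_m+c$. This preserves $T_m$-privacy.

The servers draw independent uniform shifts $c_1,c_2$ from their common randomness. They relabel message $(k_1,k_2)$ as $(k_1+c_1,k_2+c_2)$ and run the scheme on copy $c_m$ of user $m$'s queries. They also forward their shares of $\kappa_m=\theta_m+c_m$, which costs $2N$ symbols in total. Every user thus learns $(\kappa_1,\kappa_2)$. It decodes the relabeled message with these indices, which is $\bW(\theta)$.

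To check \eqref{eq:sym}, fix a user $m$ and condition on $(\bW,\theta,\mathcal Z_m)$. The answers are a function of $\bW(\theta)$ and the following variables.
\begin{itemize}
\item The pair $(\kappa_1,\kappa_2)$, which is uniform.
\item The two forwarded Shamir polynomials. Given $(\kappa_1,\kappa_2)$, that of user $m$ is a function of $(\theta_m,\mathcal Z_m)$. That of any other user is independently uniform subject to its secret.
\item The polynomial parts from Step 5, which are uniform and independent of the preceding variables.
\end{itemize}
So the conditional law of the answers depends only on $(\theta_m,\mathcal Z_m,\bW(\theta))$. This is \eqref{eq:sym}.

Finally, use the same queries and shifts for many blocks, with fresh storage noise and masks in each block. The argument above is unchanged, and the overhead of $2N$ symbols becomes negligible. There are $\tau$ relay rounds per data round, so the rate tends to
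\begin{equation}
\frac{L+\tau(L+1)}{N(1+\tau)}=\frac1N\Big(L+\frac\tau{1+\tau}\Big).
\end{equation}
This proves \eqref{eq:lower}.\hfill$\square$

\subsection{Example}
Let $N=3$, $X=0$, $T_1=T_2=1$ and $K_1=K_2=2$. Then $L=\tau=1$ and $p=2$. Take $h=\gamma=1$ and $\cF_a=\{f_a\}$. There are two data rounds, in which $Y_a$ is a linear polynomial plus a pole at $f_a$. There are two relay rounds, in which $Y_{12}$ and $Y_{21}$ are each a constant plus poles at $f_1$ and $f_2$. Each of the four functions is determined by its three evaluations.

With $t_m=\one[\kappa_m=2]$, the decoded symbols are
\[
\begin{array}{lll}
\Res_{f_1}Y_1,\quad&\Res_{f_1}Y_{12}+t_1Y_2(f_1),\quad&\Res_{f_2}Y_{12}+t_2Y_1(f_2),\\
\Res_{f_2}Y_2,&\Res_{f_2}Y_{21}+t_1Y_1(f_2),&\Res_{f_1}Y_{21}+t_2Y_2(f_1).
\end{array}
\]
The values $Y_1(f_2)$ and $Y_2(f_1)$ would be discarded as interference in CSA. Here they help to deliver six symbols from twelve downloads, where CSA delivers four.

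\section{Any Number of Users}\label{sec:many}
In this section we prove Theorem~\ref{thm:many}.

\subsection{Theorem \ref{thm:many}: Converse}
We keep the conventions of Section~\ref{sec:conv}. Choose disjoint sets $\cT_1,\ldots,\cT_M$ outside $\cX$, with $|\cT_m|\le T_m$, that leave exactly $L^+$ servers outside $\cX$ uncovered. Draw a star of user $m$ on $\cT_m$ for each $m$, and put $K=K_1\cdots K_M$. The answers to all $K$ combinations of tuples determine the whole database. A server in $\cT_m$ receives the same query from user $m$ in every combination, so it gives only $K/K_m$ distinct answers. Hence
\[
K\ell\le Kd\Big(L^++\sum_{m=1}^M\frac{T_m}{K_m}\Big),
\]
which is \eqref{eq:simple}.

Now let $L\ge1$, so that $|\cT_m|=T_m$. Apply Lemma~\ref{lem:rec} to user~1. Let $\cN$ be the $T_1+L$ servers outside $\cX\cup\cT_2\cup\cdots\cup\cT_M$. The positions are the $P=K/K_1$ combinations of the other users' stars. Take $V_0=\emptyset$, and for $s\in[1:K_1]$ let $k_s=s$ and let $V_s$ be the messages with first index $s$. Counting the distinct answers outside $\cN\cup\cX$ as above, we may take
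\[
B=P\ell-Pd\sum_{m=2}^M\frac{T_m}{K_m}.
\]
With $\lambda=T_1/(T_1+L)$, the lemma gives $T_1Pd\ge(T_1/L)(1-\lambda^{K_1})B$. This rearranges to the upper bound in \eqref{eq:many}.

\subsection{Theorem \ref{thm:many}: Achievability}
Users 1 and 2 act as in Section~\ref{sec:ach}, with $L=N-X-\sum_mT_m$. Each symbol $\bW_o(k_1,\ldots,k_M)$ is stored through a polynomial $F_{o,k_1,\ldots,k_M}$ of degree at most $X$, as in Step~4. For every used port $o$ and every $k$, each user $m\ge3$ draws a fresh uniform polynomial $U^{(m)}_{o,k}$ of degree at most $T_m$ whose value at the pole of $o$ is $\one[\theta_m=k]$. It sends the evaluations to the servers, which is $T_m$-private.

In \eqref{eq:answer}, the servers use
\[
F_{o,k_1,k_2}=\sum_{k_3,\ldots,k_M}F_{o,k_1,\ldots,k_M}\prod_{m=3}^MU^{(m)}_{o,k_m}.
\]
This polynomial has degree at most $e=X+T_3+\cdots+T_M$, and its value at the pole of $o$ is $\bW_o(k_1,k_2,\theta_3,\ldots,\theta_M)$. Again $T_1+T_2+e=N-L$, so decoding and masking are unchanged. Only the first two indices are shifted in Step~6, and the proof of \eqref{eq:sym} applies to every user. This gives the lower bound in \eqref{eq:many}.\hfill$\square$

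\section{Conclusion}\label{sec:con}
The CSA rate is the asymptotic capacity of MB-XS-TPIR for all parameters, without a latency constraint. When $M\ge2$ and $L\ge1$, it is not the capacity for any finite database. For two users, the leading term of the difference is $\min(T_1/K_1,T_2/K_2)/(NL)$, with or without symmetric privacy.

We have not determined the exact capacity for finite $K_1,K_2$, since the two bounds of Theorem~\ref{thm:two} agree only up to the error in \eqref{eq:main}. For three or more users, Theorem~\ref{thm:many} gives the order of the excess but not its constant. Our scheme also uploads much more than CSA. This does not affect the rate, but it would be useful to know how little upload suffices for the same gain.

\end{document}
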